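\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qed}{\quad\lower0.05cm\hbox{$\Box$}}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill\qed\medskip}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\mono}{\hookrightarrow}
\newcommand{\lemono}{\hookleftarrow}

\begin{document}
\title{Finite simple groups, direct powers and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rodr\'{\i}guez, Scherer and Th\'evenaz showed, by an analysis of many cases,
that a long list of finite simple groups can be joined by zigzags of injective
localizations. We give a short proof which applies to all non-abelian finite
simple groups at once. The permutation representations of least degree of such
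a group, taken together, form a localization into a direct power of an
alternating group. These powers are then joined to one another by means of the
Mathieu group $M_{11}$. The classification of finite simple groups is not used.
\end{abstract}

\section*{Introduction}

A homomorphism of groups $\varphi\colon H\to G$ is a {\bf localization} if
composition with $\varphi$ is a bijection
$$
\varphi^*\colon \Hom(G,G)\longrightarrow \Hom(H,G).
$$
These are exactly the maps $H\to {\rm L}H$ that arise from idempotent functors
${\rm L}$ on groups \cite[Lemma~2.1]{Cas}, a subject which has its origin in
homotopy theory. As in \cite{RST}, two groups belong to the same {\bf rigid
component} if some zigzag of injective localizations leads from one to the
other.

The starting point is Libman's example $A_n\mono A_{n+1}$, which is a
localization for $n\geq 7$ \cite[Example~3.4]{Lib}. Rodr\'{\i}guez, Scherer and
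Th\'evenaz \cite{RST} found many others. Their main theorem puts the following
non-abelian simple groups in a single rigid component:
\begin{itemize}
\item $A_n$ for $n\geq 5$, $L_2(q)$ for $q\geq 5$, $U_3(q)$ (a notation they
reserve for $q>2$), and $G_2(p)$ for odd primes $p$ with $3\nmid p+1$;
\item the twenty-five sporadic groups other than the Monster;
\item $L_3(3)$, $L_3(5)$, $L_3(11)$, $L_4(3)$, $U_4(2)$, $U_4(3)$, $U_5(2)$,
$U_6(2)$, $S_4(4)$, $S_6(2)$, $S_8(2)$, $D_4(2)$, ${}^2D_4(2)$, ${}^2D_5(2)$,
${}^3D_4(2)$, $D_4(3)$, $G_2(2)'$, $G_2(4)$, $G_2(5)$, $G_2(11)$, $E_6(4)$,
$F_4(2)$ and ${}^2F_4(2)'$.
\end{itemize}
Their proof treats these groups family by family or one by one, using the ATLAS
and several papers on maximal subgroups. We show that the list can be dispensed
with.

\bigskip\noindent
{\bf Theorem} {\it All non-abelian finite simple groups, and in particular all
the groups above, lie in one rigid component. Any two of them are joined by a
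zigzag of injective localizations in which each term is a finite direct product
of non-abelian finite simple groups.}

\bigskip

The idea is as follows. It is shown in \cite[Theorem~2.1]{RST} that if a simple
group $H$ has only one non-trivial action of least degree $n\geq 7$, then this
action is a localization $H\mono A_n$. If there are $k>1$ such actions, that
method fails (see \cite[Remark~2.4]{RST}). We observe that the $k$ actions
together give a localization $H\mono A_n^k$. It remains to join the groups
$A_n^k$ to one another. Libman's inclusions change $n$, and the actions of
$M_{11}$ on $11$ and $12$ points change~$k$. Besides textbook properties of
alternating groups, the only input is the list of maximal subgroups
of~$M_{11}$.

The definition of a rigid component puts no restriction on the intermediate
terms of a zigzag. The introduction of \cite{RST} points out that the component
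of a simple group can contain non-simple groups, and \cite[Remark~1.9]{RSV}
proposes to reach the Monster through such a group. One can also study the
finer relation in which all terms must be finite simple groups. The particular
zigzags exhibited in \cite{RST} are of that kind. Parker and Saxl \cite{PS}
completed that line of work: for the finer relation, the groups
$PSp_4(p^{2^c})$ with $p$ an odd prime and $c>0$ are isolated, and all other
non-abelian finite simple groups are connected (we quote their result from
\cite[Section~4]{ER}). We do not reprove these statements about the finer
relation. They show that non-simple terms cannot be avoided in our theorem.

Section~\ref{criterion} contains a criterion for a map into a power of a simple
group to be a localization, and Section~\ref{alternating} applies it to
alternating groups. The theorem is proved in Section~\ref{main}, and
Section~\ref{examples} gives some examples.

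\section{A criterion for direct powers}
\label{criterion}

Throughout this section $S$ is a non-abelian finite simple group, and
$\pr_i\colon S^k\to S$ is the $i$-th projection. For $P\leq S$, the centralizer
$C_{\Aut(S)}(P)$ consists of the automorphisms fixing $P$ pointwise.

\begin{lemma}
\label{projection}
Every non-trivial homomorphism $h\colon S^k\to S$ equals $\alpha\circ\pr_i$ for
a unique index $i$ and a unique $\alpha\in\Aut(S)$.
\end{lemma}

\begin{proof}
The map $h$ is non-trivial on some factor. As $S$ is finite and simple, $h$
maps this factor isomorphically onto $S$. The other factors commute with it, so
they are mapped into $Z(S)=1$. Uniqueness is clear.
\end{proof}

The group $\Aut(S)$ acts by composition on $\Hom(X,S)$ for any group $X$. When
there is a single non-trivial orbit and $X$ is simple, the next result is a
form of the criterion in \cite[Theorem~1.4]{RST}, whose proof goes back
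to~\cite{GRS}.

\begin{theorem}
\label{power}
Let $X$ be a finite group which admits a non-trivial homomorphism to $S$.
Suppose that $C_{\Aut(S)}(f(X))=1$ for every non-trivial $f\colon X\to S$. Let
$f_1,\ldots,f_k$ represent the $\Aut(S)$-orbits of non-trivial homomorphisms
$X\to S$. Then
$$
\varphi=(f_1,\ldots,f_k)\colon X\longrightarrow S^k
$$
is a localization. Its kernel is the intersection of the kernels of all
homomorphisms $X\to S$.
\end{theorem}

\begin{proof}
The hypothesis says that $\Aut(S)$ acts freely on the non-trivial homomorphisms
$X\to S$. Each of them is therefore
$$
\alpha\circ f_i=(\alpha\circ\pr_i)\circ\varphi
$$
for a unique pair $(i,\alpha)$. By Lemma~\ref{projection}, composition with
$\varphi$ is thus a bijection $\Hom(S^k,S)\to\Hom(X,S)$. The product of $k$
copies of this bijection is $\varphi^*\colon\Hom(S^k,S^k)\to\Hom(X,S^k)$. The
last assertion holds because $\alpha\circ f_i$ and $f_i$ have the same kernel.
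\end{proof}

\section{Localization in powers of alternating groups}
\label{alternating}

We use two classical facts.
\begin{itemize}
\item[(A)] For $n\geq 5$ the group $A_n$ is simple, and $\Aut(A_n)=S_n$ unless
$n=6$. The group $A_6$ has two conjugacy classes of elements of order~$3$, and
every automorphism not induced by $S_6$ interchanges them. See
\cite[Sections~2.3 and~2.4]{Wil} and \cite[p.~4]{atlas}.
\item[(B)] The simple group $M_{11}$ has five conjugacy classes of maximal
subgroups, of indices $11$, $12$, $55$, $66$ and $165$ \cite[p.~18]{atlas}.
\end{itemize}

Let $H$ be a non-abelian finite simple group. Every non-trivial action of $H$
on a finite set is faithful and consists of even permutations. We write $d(H)$
for the least number of points on which $H$ acts non-trivially. Since $S_4$ is
solvable, $d(H)\geq 5$, and a comparison of orders gives $d(A_n)=n$ for
$n\geq 5$. We write $k_n(H)$ for the number of non-trivial actions of $H$ on
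$n$ points, transitive or not, up to isomorphism of $H$-sets. This is the
number of $S_n$-orbits of non-trivial homomorphisms $H\to A_n$.

\begin{lemma}
\label{centralizer}
Let $P$ be a non-abelian simple subgroup of $A_n$ with $d(P)\geq n-1$. Then
$C_{\Aut(A_n)}(P)=1$.
\end{lemma}

\begin{proof}
Note that $n\geq 5$. Let $\alpha\in\Aut(A_n)$ fix $P$ pointwise. Then $\alpha$
is conjugation by some $c\in S_n$. For $n\neq 6$ this is (A). For $n=6$, the
order of $P$ divides $360$ and is at least $60$, so it is a multiple of $3$.
Thus $\alpha$ fixes an element of order~$3$, and (A) applies again.

Suppose that $c\neq 1$. Since $P$ commutes with $c$, it permutes the fixed
points of $c$, and it permutes the non-trivial cycles of~$c$. There are at most
$n-2$ fixed points and at most $n/2\leq n-2$ non-trivial cycles, so both
actions are trivial. Hence every element of $P$ fixes the fixed points of $c$
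and acts on the support of each cycle as a power of that cycle. This makes $P$
abelian, a contradiction.
\end{proof}

All the localizations that we need come from the following theorem.

\begin{theorem}
\label{product}
Let $X=H_1\times\cdots\times H_r$, where $r\geq 1$ and each $H_i$ is a
non-abelian finite simple group with $d(H_i)\in\{n-1,n\}$. Then there is an
injective localization $X\mono A_n^k$ for some $k\geq 1$. If $n\neq 6$, one can
take
$$
k=k_n(H_1)+\cdots+k_n(H_r).
$$
\end{theorem}

\begin{proof}
Here $n\geq 5$, and each $H_i$ embeds in $A_n$. Composing these embeddings with
the projections of $X$, we obtain homomorphisms $X\to A_n$ whose kernels
intersect trivially.

Let $f\colon X\to A_n$ be non-trivial, say on the factor $H_i$. By
Lemma~\ref{centralizer}, the subgroup $f(H_i)\cong H_i$ has trivial centralizer
in $\Aut(A_n)$, and hence so does $f(X)$. Theorem~\ref{power} now gives an
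injective localization $X\mono A_n^k$, where $k$ is the number of
$\Aut(A_n)$-orbits of such maps~$f$.

The images under $f$ of the other factors centralize $f(H_i)$, so they are
trivial. The non-trivial homomorphisms $X\to A_n$ therefore form the disjoint
union, over $i$, of the sets of non-trivial homomorphisms $H_i\to A_n$. For
$n\neq 6$ we have $\Aut(A_n)=S_n$, and the formula for $k$ follows.
\end{proof}

We shall need only a few values of $k_n$. The first part of the next lemma is
classical and underlies Libman's example.

\begin{lemma}
\label{values}
$(i)$ For $n\geq 7$ we have $k_n(A_n)=k_{n+1}(A_n)=1$.

$(ii)$ We have $d(M_{11})=11$, $k_{11}(M_{11})=1$ and $k_{12}(M_{11})=2$.
\end{lemma}

\begin{proof}
$(i)$ A non-trivial endomorphism of $A_n$ is an automorphism, so $k_n(A_n)=1$
by (A). The image $K$ of a non-trivial homomorphism $A_n\to A_{n+1}$ has index
$n+1$. The action of $A_{n+1}$ on the cosets of $K$ defines an automorphism of
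$A_{n+1}$ which carries $K$ into a point stabilizer. By (A) this automorphism
is conjugation by a permutation, so $K$ itself fixes a point. Hence
$k_{n+1}(A_n)=k_n(A_n)=1$.

$(ii)$ By (B), the proper subgroups of $M_{11}$ of index at most $12$ form two
conjugacy classes, of indices $11$ and $12$. So the least non-trivial action
has degree $11$ and is unique. On $12$ points there are two non-trivial
actions: the one of degree $11$ with a fixed point added, and the transitive
one.
\end{proof}

\section{Proof of the main theorem}
\label{main}

Write $X\sim Y$ if $X$ and $Y$ are joined by a zigzag of injective
localizations between finite direct products of non-abelian finite simple
groups. Let $H$ be a non-abelian finite simple group. We prove that
$H\sim A_{11}$.

\bigskip\noindent
{\it (i) Passing to a power of an alternating group}.

Theorem~\ref{product} with $X=H$ and $n=d(H)$ gives $H\sim A_n^k$ for some
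$n\geq 5$ and $k\geq 1$.

\bigskip\noindent
{\it (ii) Changing the degree}.

For any $n\geq 5$ and $k\geq 1$, Theorem~\ref{product} applied to $X=A_n^k$ in
degree $n+1$ gives a localization
\begin{equation}
\label{step}
A_n^k\mono A_{n+1}^{l}
\end{equation}
for some $l\geq 1$. If $n\geq 7$, then $l=k$ by Lemma~\ref{values}$(i)$. When
$n<11$, we apply (\ref{step}) repeatedly until we reach a power of $A_{11}$.
When $n>11$, we use the chain
$A_{11}^k\mono A_{12}^k\mono\cdots\mono A_n^k$. In all cases
$H\sim A_{11}^m$ for some $m\geq 1$.

\bigskip\noindent
{\it (iii) Changing the exponent}.

Let $j\geq 1$ and $X=M_{11}\times A_{11}^{j-1}$. Every factor of $X$ has least
degree $11$, so Theorem~\ref{product} applies both with $n=11$ and with $n=12$.
By Lemma~\ref{values}, the exponents are $1+(j-1)$ and $2+(j-1)$ respectively.
Together with (\ref{step}), this gives three injective localizations
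$$
A_{11}^{j}\;\lemono\; M_{11}\times A_{11}^{j-1}\;\mono\; A_{12}^{j+1}
\;\lemono\; A_{11}^{j+1}.
$$
Thus $A_{11}^j\sim A_{11}^{j+1}$ for every $j\geq 1$, and therefore
$H\sim A_{11}^m\sim A_{11}$. \hfill\qed

\section{Examples}
\label{examples}

Let $H$ be a non-abelian finite simple group with $n=d(H)\geq 7$. Every
non-trivial action of $H$ on $n$ points is transitive, so the exponent in the
localization $H\mono A_n^k$ is the number of conjugacy classes of subgroups of
index~$n$. The case $k=1$ is \cite[Theorem~2.1]{RST}. For $H=L_3(2)$, the
actions on the points and on the lines of the Fano plane give a localization
$L_3(2)\mono A_7\times A_7$.

The group $A_6$ has two non-trivial actions on seven points. Both have a fixed
point, by the coset argument of Lemma~\ref{values}$(i)$, and they differ by an
automorphism not induced by $S_6$. So $A_6\mono A_7\times A_7$ is a
localization. Localizations of simple groups that are not simple were first
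obtained in \cite{RSV}, from universal central extensions. In \cite{RST}, the
passage from $A_6$ to the larger alternating groups goes through the Tits
group, the Rudvalis group and $L_2(13)$. The proof above yields instead
$$
A_6\mono A_7^2\mono A_8^2\mono\cdots\mono A_{12}^2\lemono M_{11}\mono A_{11}.
$$

\end{document}
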